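\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{tA}{Theorem A}
\newtheorem*{tB}{Theorem B}

\begin{document}
\title[A PHASE TRANSITION FOR STRICT PLANE PARTITIONS]{A PHASE TRANSITION FOR STRICT PLANE PARTITIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shifted MacMahon formula counts strict plane partitions with a factor $2$ for each connected component. We replace $2$ by an arbitrary $u>0$. We find the exponential growth rate of the generating function, prove that there is a limit shape, and compute its frozen boundary. The limit shape has a facet orthogonal to $(1,1,1)$ if and only if $u>4$. The case $u=1$ gives the growth rate and the limit shape of uniform strict plane partitions.
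\end{abstract}

\maketitle

\section{Introduction}

By a plane partition we mean an array $\pi=(\pi(i,j))_{i,j\ge1}$ of nonnegative integers that decreases weakly in $i$ and in $j$ and has a finite sum $|\pi|$. The entries with $j-i=n$ form an ordinary partition $\lambda^n$. One calls $\pi$ \emph{strict} when no $\lambda^n$ has a repeated positive part. Join two boxes if they share a side and carry the same positive entry. The resulting classes of boxes with positive entries are the \emph{connected components} of $\pi$, and $k(\pi)$ is their number. We write $\mathcal P$ for the set of plane partitions and $\mathcal{SP}$ for the strict ones.

MacMahon's formula and its shifted analog, due to Foda and Wheeler \cite{FW} and Vuleti\'c \cite{V1}, are
\begin{equation}\label{MM}
\sum_{\pi\in\mathcal P}s^{|\pi|}=\prod_{n=1}^\infty\frac1{(1-s^n)^n},
\qquad
\sum_{\pi\in\mathcal{SP}}2^{k(\pi)}s^{|\pi|}=\prod_{n=1}^\infty\left(\frac{1+s^n}{1-s^n}\right)^n.
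\end{equation}
In \cite{V2} Vuleti\'c placed both in a family of product formulas coming from Macdonald functions. Each formula in \eqref{MM} is the normalization of a random surface, whose behavior as $s\to1$ was studied in \cite{CK,OR} and in \cite{V1}, respectively.

The factor $2$ in \eqref{MM} is dictated by Schur $Q$-functions. It is natural to ask what happens without it, or with another factor in its place. For $u>0$ put
$$
Z_u(s)=\sum_{\pi\in\mathcal{SP}}u^{k(\pi)}s^{|\pi|},
$$
and let $\mathbb P_{u,s}$ give $\pi$ the probability $u^{k(\pi)}s^{|\pi|}/Z_u(s)$. We describe the limit $s\to1$ for every $u$ and show that its geometry changes at $u=4$.

Some definitions are needed for the statements. A \emph{height function} on a subset of $\Z^2$ is an integer valued function $h$ that changes by $\pm1$ along every edge and satisfies $h(n,y)\equiv n+y \pmod 2$. A unit square is a \emph{saddle} of $h$ if $h$ is constant on each of its two diagonals. Let $N(h)$ be the number of saddles, and call $w(h)=u^{N(h)/2}$ the \emph{weight} of $h$.

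For $h$ defined on $Q_L=\{0,\dots,L\}^2$, let $\Sigma_i(h)$ be the sum of the increments $h(z+e_i)-h(z)$ over the edges of $Q_L$ in direction $i$. We set
\begin{equation}\label{defF}
F_u(X,Y)=\lim_{L\to\infty}\frac4{L^2}\log\sum_{h:\,h(0)=0}w(h)\,e^{(X\Sigma_1(h)+Y\Sigma_2(h))/4}.
\end{equation}
Up to normalization this is the free energy, in an external field, of the six-vertex model with $a=b=1$ and $c=\sqrt u$. The limit exists by Corollary \ref{corF}. Let
$$
C(u)=\frac12\int_0^\infty\!\!\int_0^\infty\bigl(F_u(X,Y)-X-Y\bigr)\,dX\,dY .
$$

To $\pi\in\mathcal{SP}$ we attach the function
$$
h_\pi(n,y)=|n|+y+2\,\#\{\text{parts of $\lambda^n$ greater than $y$}\},\qquad n\in\Z,\ y\in\Z_{\ge0}.
$$
If $\pi(i,j)=y>0$, then $h_\pi(j-i,y-1)=i+j+y-1$. Thus $h_\pi$ measures the three-dimensional diagram of $\pi$ in the direction $(1,1,1)$.

We prove the following two theorems.

\begin{tA}(Growth rate and limit shape)
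For every $u>0$ we have $0<C(u)<\infty$ and
$$
\lim_{\eps\to0}\eps^2\log Z_u(e^{-\eps})=C(u).
$$
For every $\eta>0$ there is $\gamma>0$ such that, for all small $\eps$,
$$
\mathbb P_{u,e^{-\eps}}\Bigl(\sup_{n,y}\bigl|\eps h_\pi(n,y)-F_u(\eps n,\eps y)\bigr|>\eta\Bigr)\le e^{-\gamma/\eps^2}.
$$
In particular,
$$
\log\sum_{\pi\in\mathcal{SP},\ |\pi|=v}u^{k(\pi)}\sim3\left(\frac{C(u)}4\right)^{1/3}v^{2/3},\qquad v\to\infty.
$$
\end{tA}

\begin{tB}(Frozen boundary and facet)
\begin{enumerate}
\item[(a)] For every $u>0$, we have $F_u(X,Y)=|X|+|Y|$ if and only if
$$
\bigl(e^{|X|/2}-1\bigr)\bigl(e^{|Y|/2}-1\bigr)\ge u.
$$
\item[(b)] If $u\le4$, then $F_u$ attains its minimum only at the origin. Near the origin $F_u-F_u(0,0)$ lies between two positive multiples of $X^2+Y^2$.
\item[(c)] If $u>4$, there is $R>0$ such that the set where $F_u$ attains its minimum contains $\{|X|+|Y|\le R\}$ and is contained in $[-R,R]^2$.
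\end{enumerate}
\end{tB}

In the coordinates $\xi=\eps(i,j,\pi(i,j))$ the limit shape is therefore the surface
$$
\xi_1+\xi_2+\xi_3=F_u(\xi_2-\xi_1,\xi_3).
$$
For $u\le4$ it touches its supporting plane orthogonal to $(1,1,1)$ at one point. For $u>4$ it shares a region of positive area with that plane.

For $u=2$, formula \eqref{MM} gives $C(2)=7\zeta(3)/4$, and the curve in (a) bounds the amoeba found in \cite{V1}. There the shape was read off from the correlation functions, without a proof of concentration. For $u\ne2$ our results are only macroscopic. We do not obtain a closed form for $C(u)$, nor local statistics or fluctuations.

The starting point is that $2k(\pi)=N(h_\pi)$. This turns $\mathbb P_{u,s}$ into a six-vertex model on a half-plane with a volume weight. At $u=2$ the model is free fermionic, in agreement with the domino tilings of \cite{CSV}. The analogous model on the whole plane with $u=1$ was proposed by Propp and studied, mainly numerically, in \cite{GGS}.

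Several ideas in the proofs come from earlier work. That a crystal shape is the graph of a free energy goes back to Andreev \cite{A}; for dimers see \cite{KOS}. The volume weight is viewed as a varying field in \cite{R}. The local estimates of Section \ref{local} follow the method of Cohn, Kenyon and Propp \cite{CKP}; see also \cite{ZJ,Sh,LT}, and \cite{Bu,BO} for domain wall boundary conditions. We give the estimates in full because we need all $u>0$. For $u<1$ the model is not monotone, and our proof uses no strict concavity of the entropy. The unbounded domain is handled by counting corners, through an encoding like the one in \cite{Y}.

The value $u=4$ is the critical point of Lieb's F-model \cite{L}, which van Beijeren \cite{Be} interpreted as a roughening transition. Parts (b) and (c) of Theorem B rest on the Bethe ansatz theorem of Duminil-Copin, Kozlowski, Krachun, Manolescu and Tikhonovskaia \cite{DKKMT}, quoted below as Theorem \ref{bethe}.

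Section \ref{s2} proves Theorem A. Subsection \ref{s21} treats the measure $\mathbb P_{u,s}$, and Subsection \ref{s22} treats plane partitions of a given size. Theorem B is proved in Section \ref{s3}.

\section{The growth rate and the limit shape}\label{s2}

We fix $u>0$ and write $u_+=\max(1,u)$, $s=e^{-\eps}$,
$$
F=F_u,\qquad F_0(X,Y)=|X|+|Y|,\qquad G=F-F_0,\qquad h_0(n,y)=|n|+y.
$$

\subsection{The volume weight}\label{s21}

The argument has four steps. We pass from plane partitions to height functions (Section \ref{height}) and estimate the weight of the height functions near a given surface (Section \ref{local}). We then show that the part of $\pi$ far from the origin is negligible (Section \ref{far}), and we combine these facts (Section \ref{final}).

\subsubsection{\bf The height function}\label{height}

\begin{proposition}\label{bij}
The map $\pi\mapsto h_\pi$ is a bijection from $\mathcal{SP}$ onto the set of height functions on $\Z\times\Z_{\ge0}$ that differ from $h_0$ at finitely many points. Moreover,
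$$
|\pi|=\frac12\sum_{n,y}\bigl(h_\pi-h_0\bigr)(n,y),\qquad N(h_\pi)=2k(\pi).
$$
\end{proposition}

\begin{proof}
Let $\mu_y$ be the Young diagram of the boxes with entries greater than $y$, and let $H(n,y)$ be the number of its boxes on diagonal $n$. The function $n\mapsto|n|+2H(n,y)$ is the profile of $\mu_y$. Profiles of Young diagrams are exactly the functions with steps $\pm1$ that equal $|n|$ for large $|n|$. The vertical increment is
$$
h_\pi(n,y)-h_\pi(n,y-1)=1-2\bigl(H(n,y-1)-H(n,y)\bigr).
$$
It equals $\pm1$ for all $n$ if and only if $\mu_y\subset\mu_{y-1}$ and $\mu_{y-1}/\mu_y$ has at most one box on each diagonal. This gives the bijection, and $|\pi|=\sum H(n,y)$.

A unit square is a saddle if and only if the increments along its two vertical sides differ. So $[n,n+1]\times[y-1,y]$ is a saddle if and only if $y$ is a part of exactly one of $\lambda^n$ and $\lambda^{n+1}$.

Two consecutive diagonals form a zigzag chain along which $\pi$ decreases weakly. By strictness, two boxes of this chain with the same positive entry are adjacent. Hence the components with entry $y$ correspond to the maximal intervals of $n$ for which $y$ is a part of $\lambda^n$. Each interval produces two saddles, one at each end.
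\end{proof}

\subsubsection{\bf Local estimates}\label{local}

Call a real function on a subset of $\R^2$ \emph{admissible} if it is $1$-Lipschitz for the $\ell^1$ norm. Such a function extends admissibly to $\R^2$. For admissible $\varphi$, let $[\varphi](z)$ be the largest integer that is at most $\varphi(z)$ and has the parity of $z_1+z_2$. Then $[\varphi]$ is a height function. The maximum and the minimum of two height functions are height functions.

Let $p\in[-1,1]^2$ and $\delta>0$. A height function on $Q_L$ is \emph{$(p,\delta)$-flat} if $|h(z)-h(0)-p\cdot z|\le\delta L$ for all $z$. We use the same word on translates of $Q_L$. Let $W_L(p,\delta)$ be the total weight of the $(p,\delta)$-flat functions with $h(0)=0$, and set
$$
S(p)=\inf_{\delta>0}\limsup_{L\to\infty}L^{-2}\log W_L(p,\delta).
$$
The function $S$ is bounded and has the symmetries of the square. It is upper semicontinuous, because a $(p',\delta)$-flat function is $(p,\delta+\|p-p'\|_1)$-flat.

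\begin{lemma}\label{patch}
The function $S$ vanishes on the boundary of $[-1,1]^2$. For all $p\in[-1,1]^2$ and $\eta>0$ there is $\delta=\delta(p,\eta)>0$ such that the following holds for all large $L$.
\begin{enumerate}
\item[(a)] $W_L(p,\delta)\le e^{(S(p)+\eta)L^2}$.
\item[(b)] If $g$ is $(p,\delta)$-flat, the height functions equal to $g$ on $\partial Q_L$ have total weight at least $e^{(S(p)-\eta)L^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds for all small $\delta$ by the definition of $S$.

Suppose that $p$ is on the boundary, say $p_1=1$. A flat function has at most $\delta L$ decreasing steps in each row. Every saddle has a decreasing horizontal side, so $N(h)\le2\delta L(L+1)$. A height function is determined by its first column and its horizontal increments. Hence there are at most $2^L\bigl(\sum_{j\le\delta L}\binom Lj\bigr)^{L+1}$ flat functions with $h(0)=0$. It follows that $S(p)=0$, and for small $\delta$ the function $g$ alone gives (b).

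Now suppose that $\beta=1-\max_i|p_i|>0$, and normalize $g(0)=0$. The height functions
$$
g^+(z)=\min_{z'\in\partial Q_L}\bigl(g(z')+\|z-z'\|_1\bigr),\qquad
g^-(z)=\max_{z'\in\partial Q_L}\bigl(g(z')-\|z-z'\|_1\bigr)
$$
equal $g$ on $\partial Q_L$. If $d(z)$ is the distance from $z$ to $\partial Q_L$, then
$$
g^+(z)\ge p\cdot z-\delta L+\beta d(z),\qquad g^-(z)\le p\cdot z+\delta L-\beta d(z).
$$
For a flat $h$ with $h(0)=0$ put $\tilde h=\max(g^-,\min(h,g^+))$. Then $\tilde h=g$ on $\partial Q_L$, and $\tilde h=h$ where $d(z)\ge2\delta L/\beta$. When $\delta L\ge2$, the remaining frame has $O(\delta L^2)$ points. So the ratio $w(h)/w(\tilde h)$ and the number of preimages of $\tilde h$ are both at most $e^{O(\delta L^2)}$. Therefore
\begin{equation}\label{clamp}
\sum_{h=g\text{ on }\partial Q_L}w(h)\ge e^{-K\delta L^2}W_L(p,\delta),
\end{equation}
where $K$ depends only on $p$ and $u$.

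Take $\delta$ so small that (a) holds and $K\delta<\eta/4$. Choose $L_1\ge2/\delta$ with $W_{L_1}(p,\delta)\ge e^{(S(p)-\eta/4)L_1^2}$. Tile $Q_L$, apart from $O(LL_1)$ unit squares, by translates of $Q_{L_1}$. The function $[p\cdot z]$ is flat on each tile. Change it in all possible ways in the interiors of the tiles. The results stay within $2L_1+2$ of $p\cdot z$, so they are flat on $Q_L$ for large $L$. Applying \eqref{clamp} on each tile, we get $W_L(p,\delta)\ge e^{(S(p)-3\eta/4)L^2}$ for all large $L$. A second use of \eqref{clamp} gives (b).
\end{proof}

For $U\subset\R^2$ put $U_\eps=\{z\in\Z^2:\eps z\in U\}$. For admissible $\varphi$ put $\varphi_\eps=[\eps^{-1}\varphi(\eps\,\cdot)]$. Sums over all height functions on a rectangle are taken modulo additive constants.

\begin{lemma}\label{near}
Let $\varphi$ be admissible and let $\eta>0$.
\begin{enumerate}
\item[(a)] Let $D$ be a closed rectangle. There is $\rho>0$ such that, for small $\eps$, the height functions $h$ on $D_\eps$ for which $\eps h(z)-\varphi(\eps z)$ has oscillation at most $\rho$ have total weight at most
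$$
\exp\Bigl(\eps^{-2}\Bigl(\int_DS(\nabla\varphi)+\eta\Bigr)\Bigr).
$$
\item[(b)] Let $U$ be a bounded open set whose boundary has measure zero. Consider the height functions that equal $\varphi_\eps$ outside $U_\eps$ and satisfy $|\eps h(z)-\varphi(\eps z)|\le\eta$. Count only the saddles with a vertex in $U_\eps$. For small $\eps$ their total weight is at least
$$
\exp\Bigl(\eps^{-2}\Bigl(\int_US(\nabla\varphi)-\eta\Bigr)\Bigr).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a) let $U$ be the interior of $D$. Fix $\eta'>0$. Almost every point is a point of differentiability of $\varphi$ and a Lebesgue point of $S(\nabla\varphi)$. By Vitali's covering theorem there are finitely many disjoint closed squares $B_j\subset U$, with sides $r_j<\eta'$, and slopes $p_j$ such that:
\begin{itemize}
\item the squares cover $U$ up to area $\eta'$;
\item the mean of $S(\nabla\varphi)$ over $B_j$ is within $\eta'$ of $S(p_j)$;
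\item the oscillation of $\varphi(x)-p_j\cdot x$ on $B_j$ is at most $\delta_jr_j/2$, where $\delta_j=\delta(p_j,\eta')$.
\end{itemize}
Let $\rho=\min_j\delta_jr_j/4$, and let $B_j'$ be a largest lattice square in $(B_j)_\eps$. For small $\eps$, both $\varphi_\eps$ and every $h$ in (a) are $(p_j,\delta_j)$-flat on $B_j'$.

For (a), use Lemma \ref{patch}(a) on each $B_j'$. There remain $O(\eta'\eps^{-2})$ edges and unit squares, and each contributes a bounded factor.

For (b), change $\varphi_\eps$ in all possible ways in the interiors of the $B'_j$ and use Lemma \ref{patch}(b). After scaling, this moves the function by at most $2\eta'$. The remaining unit squares contribute a factor $e^{O(\eta'\eps^{-2})}$.

In both cases it suffices to take $\eta'$ small.
\end{proof}

We now add a field. Let $a(x)$ be either a constant vector or the identity map $a(x)=x$. For a rectangle $D$, a height function $h$ on $D_\eps$ and an admissible $\varphi$ on $D$, put
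$$
E(h)=\frac14\sum_{\text{edges }(z,z+e_i)}a_i(\eps z)\bigl(h(z+e_i)-h(z)\bigr),
$$
$$
I(\varphi)=\int_D\Bigl(S(\nabla\varphi)+\frac14\,a\cdot\nabla\varphi\Bigr).
$$
Let $h^\eps$ be an admissible extension to $D$ of $\eps z\mapsto\eps h(z)$. Summation by parts along lattice lines turns $\eps^2E(h)$ into Riemann sums of $h^\eps$ over $D$ and $\partial D$. Hence
\begin{equation}\label{field}
\eps^2E(h)=\frac14\int_Da\cdot\nabla\varphi+O(\rho+\eps)
\end{equation}
whenever $h^\eps-\varphi$ has oscillation at most $\rho$.

\begin{proposition}\label{upper}
Let $\mathcal F$ be a uniformly closed set of admissible functions on $D$, taken modulo constants. If $I(\varphi)<A$ for every $\varphi\in\mathcal F$, then
$$
\limsup_{\eps\to0}\eps^2\log\sum_{h:\,h^\eps\in\mathcal F}w(h)e^{E(h)}<A.
$$
\end{proposition}

\begin{proof}
By Lemma \ref{near}(a) and \eqref{field}, every $\varphi\in\mathcal F$ has a neighborhood for which the strict inequality holds. The set $\mathcal F$ is compact, so finitely many such neighborhoods cover it.
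\end{proof}

\begin{corollary}\label{corF}
The function $S$ is concave. The limit \eqref{defF} exists, and
\begin{equation}\label{legendre}
F(x)=\max_{p\in[-1,1]^2}\bigl(4S(p)+x\cdot p\bigr).
\end{equation}
The function $F$ is convex, admissible and has the symmetries of the square. Where $F$ is differentiable, the only maximizer in \eqref{legendre} is $p=\nabla F(x)$. The function $G$ is nonincreasing in $|X|$ and in $|Y|$, and
\begin{equation}\label{decay}
0\le G(X,Y)\le4u_+e^{-\max(|X|,|Y|)/2}.
\end{equation}
\end{corollary}

\begin{proof}
Take the unit square and $\eps=1/L$. A linear function of slope $tp'+(1-t)p''$ is a uniform limit of admissible functions whose gradient alternates between $p'$ and $p''$ on thin parallel strips, in proportions $t$ and $1-t$. Lemma \ref{near}(b) for these functions shows that $S$ is concave.

Take for $a$ the constant vector $x$. Proposition \ref{upper} gives the upper bound in \eqref{legendre}. Lemma \ref{near}(b) and \eqref{field}, with $\varphi$ linear, give the lower bound. The listed properties of $F$ follow from \eqref{legendre}, since every maximizer is a subgradient. Admissibility gives the monotonicity of $G$. Also $G\ge0$, because $S(\pm1,\pm1)=0$.

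For the upper bound in \eqref{decay}, let $X\ge0$. If $h$ has $m$ decreasing horizontal edges, then $\Sigma_1(h)=L(L+1)-2m$ and $N(h)\le2m$. So the sum in \eqref{defF} is at most
$$
2^Le^{F_0(X,Y)L(L+1)/4}\bigl(1+u_+e^{-X/2}\bigr)^{L(L+1)}.
$$
This gives $G\le4u_+e^{-X/2}$, and the symmetry of $F$ finishes the proof.
\end{proof}

\subsubsection{\bf The far part}\label{far}

For any plane partition $\pi$ put
$$
d(i,j)=\pi(i,j)-\max\bigl(\pi(i+1,j),\pi(i,j+1)\bigr).
$$
The array $d$ determines $\pi$. A box with $d(i,j)>0$ is a \emph{corner}. Since $d(i,j)\le\pi(i,j)-\pi(i+1,j)$, we have $\sum i\,d(i,j)\le|\pi|$, and the same holds with $j$ in place of $i$. Thus
\begin{equation}\label{corners}
\sum_{i,j}(i+j)\,d(i,j)\le2|\pi|,\qquad\sum_{\text{corners}}\bigl(i+j+\pi(i,j)\bigr)\le3|\pi|.
\end{equation}
From a box with a positive entry one reaches a corner by moving right and down through equal entries. So every component contains a corner. For any $r>0$ there are at most $r^2/2$ corners with $i+j\le r$, and at most $2|\pi|/r$ others. Taking $r=|\pi|^{1/3}$ gives $k(\pi)\le3|\pi|^{2/3}$.

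The logarithm of the first product in \eqref{MM} is at most $\zeta(3)\eps^{-2}$. Hence there are at most $e^{3v^{2/3}}$ plane partitions of size $v$. It follows that $Z_u(s)$ converges for $0<s<1$, and that there is a constant $V$ with
\begin{equation}\label{big}
\sum_{\pi\in\mathcal{SP},\ |\pi|>V\eps^{-3}}u^{k(\pi)}s^{|\pi|}\le e^{-1/\eps^2}
\end{equation}
for small $\eps$. For the rest of Section \ref{s2} the field is $a(x)=x$.

\begin{lemma}\label{tail}
Let $\eta>0$ and $D=[-M,M]\times[0,M]$. If $M$ is large enough, then for small $\eps$ and every height function $h$ on $D_\eps$,
$$
\sum_\pi u^{k(\pi)}s^{|\pi|}\le e^{\eta/\eps^2}\,w(h)\,e^{E(h)-E(h_0)}.
$$
The sum is over all $\pi\in\mathcal{SP}$ such that $|\pi|\le V\eps^{-3}$ and $h_\pi-h$ is constant on $D_\eps$.
\end{lemma}

\begin{proof}
We bound $s^{|\pi|}$, $u^{k(\pi)}$ and the number of terms in turn.

Let $g=h_\pi-h_0$. Sum $g$ by parts once along rows and once along columns. By Proposition \ref{bij},
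\begin{align*}
-4|\pi|={}&\sum_{n,y}\bigl(n+\tfrac12\bigr)\bigl(g(n+1,y)-g(n,y)\bigr)\\
&+\sum_{n,y}(y+1)\bigl(g(n,y+1)-g(n,y)\bigr).
\end{align*}
The function $g$ is nonincreasing in $|n|$ and in $y$, so every term is nonpositive. Dropping the edges outside $D_\eps$ gives
$$
s^{|\pi|}\le e^{E(h)-E(h_0)+O(1/\eps)}.
$$

Put $m=\lfloor M/\eps\rfloor$, and call a box \emph{far} if $\max(i,j,\pi(i,j))>m$. By \eqref{corners} there are at most $\beta\eps^{-2}$ far corners, where $\beta=3V/M$. A saddle not contained in $D_\eps$ is an end of a component that has a far box, and hence a far corner. There are at most $2\beta\eps^{-2}$ such saddles, so
$$
u^{k(\pi)}\le u_+^{\beta/\eps^2}\,w(h).
$$

Let $\pi^*$ be the smallest plane partition that agrees with $\pi$ at the far corners. It agrees with $\pi$ at every far box. Hence it determines $h_\pi(n,y)$ whenever $|n|\ge m$ or $y\ge m$, and so $\pi^*$ and $h$ determine $\pi$. Moreover, $\pi^*$ has size at most $V\eps^{-3}$ and at most $\beta\eps^{-2}$ corners. We count its possible arrays $d$ using \eqref{corners}. For any $0<\theta<1$ their number is at most
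$$
e^{2\theta V/\eps^2}\,\theta^{-3\beta/\eps^2}\prod_{i,j\ge1}\left(1+\frac{\theta^3}{e^{\theta\eps(i+j)}-1}\right)
\le\exp\frac{2\theta V+3\beta\log(1/\theta)+\zeta(2)\theta}{\eps^2}.
$$
Choose first $\theta$ small and then $M$ large.
\end{proof}

\subsubsection{\bf Final step}\label{final}

Write $C=C(u)$ and let $\mathbb H=\{Y>0\}$, so that $\int_{\mathbb H}G=4C$. This number is finite by \eqref{decay}. It is positive by Theorem B(a), whose proof does not use Theorem A.

\begin{proposition}\label{growth}
$\lim_{\eps\to0}\eps^2\log Z_u(e^{-\eps})=C$.
\end{proposition}

\begin{proof}
By Corollary \ref{corF}, on any rectangle $D$ we have
\begin{equation}\label{fenchel}
I(\varphi)\le\frac14\int_DF,
\end{equation}
with equality only if $\nabla\varphi=\nabla F$ almost everywhere, that is, only if $\varphi-F$ is constant. Also $\eps^2E(h_0)\to\frac14\int_DF_0$. Sum the bound of Lemma \ref{tail} over $h$, and use \eqref{big} and Proposition \ref{upper}. We get
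$$
\limsup_{\eps\to0}\eps^2\log Z_u\le\frac14\int_{\mathbb H}G=C.
$$

For the lower bound take $\tau>0$ such that $\{G=\tau\}$ has measure zero. Put $\varphi=\max(F_0,F-\tau)$ and $U=\mathbb H\cap\{G>\tau\}$. The set $U$ is bounded by \eqref{decay}. Restrict the height functions of Lemma \ref{near}(b) to $\Z\times\Z_{\ge0}$. They equal $h_0$ outside $(\overline U)_\eps$, so by Proposition \ref{bij} they come from distinct strict plane partitions. These have size
$$
\eps^{-3}\Bigl(\frac12\int_U(G-\tau)+O(\eta)+o(1)\Bigr).
$$
The function $h_0$ has no saddles, so the count in Lemma \ref{near}(b) misses only $o(\eps^{-2})$ saddles. Letting $\eta\to0$ gives
$$
\liminf_{\eps\to0}\eps^2\log Z_u\ge\int_US(\nabla F)-\frac12\int_U(G-\tau).
$$
Almost everywhere $4S(\nabla F)=F-x\cdot\nabla F=G-x\cdot\nabla G$. This function is nonnegative and vanishes almost everywhere on $\{G=0\}$. Integration by parts and \eqref{decay} show that its integral over $\mathbb H$ is $3\int_{\mathbb H}G=12C$. As $\tau\to0$, the lower bound therefore tends to $3C-2C=C$.
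\end{proof}

\begin{proof}[Proof of the concentration estimate in Theorem A]
Choose $M_1$ so large that $2V/M_1^2<\eta$, and $G<\eta$ whenever $\max(|X|,Y)\ge M_1-1$. Put $D_1=[-M_1,M_1]\times[0,M_1]$. Let $\mathcal F$ consist of the admissible $\varphi$ on $D_1$ for which $\varphi-F$ has oscillation at least $\eta$.

Inequality \eqref{fenchel} is strict on $\mathcal F$. So the upper limit in Proposition \ref{upper}, taken on $D_1$, is less than $\frac14\int_{D_1}F-3\gamma$ for some $0<\gamma<1$. Choose $M>M_1$ by Lemma \ref{tail}, with $\gamma$ in place of $\eta$. Cut $D$ into $D_1$ and three other rectangles, and use Proposition \ref{upper} and \eqref{fenchel} on those three. The cuts contribute a factor $e^{O(1/\eps)}$.

It follows that the $\pi$ with $|\pi|\le V\eps^{-3}$ and $h_\pi^\eps\in\mathcal F$ contribute at most $e^{(C-2\gamma)/\eps^2}$ to $Z_u$. Now use \eqref{big} and Proposition \ref{growth}. Outside an event of probability at most $e^{-\gamma/\eps^2}$, we have $|\pi|\le V\eps^{-3}$, and
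$$
\eps h_\pi(z)-F(\eps z)=\eps(h_\pi-h_0)(z)-G(\eps z)
$$
has oscillation less than $\eta$ on $(D_1)_\eps$.

It remains to fix the additive constant. If $\lambda^n$ has $H$ parts greater than $y$, then $H(|n|+1)(y+1)\le|\pi|$. So at the upper right vertex of $(D_1)_\eps$, both $\eps(h_\pi-h_0)$ and $G$ lie in $[0,\eta)$. Thus they differ by less than $2\eta$ on all of $(D_1)_\eps$. Both are nonnegative and nonincreasing in $|n|$ and $y$, so outside $(D_1)_\eps$ both lie in $[0,3\eta)$. This proves the estimate with $3\eta$ in place of $\eta$.
\end{proof}

\subsection{Fixed size}\label{s22}

The next statement contains the last part of Theorem A. Let
$$
a_u(v)=\sum_{\pi\in\mathcal{SP},\ |\pi|=v}u^{k(\pi)}.
$$

\begin{corollary}
We have $\log a_u(v)\sim3(C/4)^{1/3}v^{2/3}$. Let $\pi$ be a strict plane partition of size $v$, chosen with probability proportional to $u^{k(\pi)}$, and let $\eps=(2C/v)^{1/3}$. Then $\sup_z|\eps h_\pi(z)-F(\eps z)|\to0$ in probability.
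\end{corollary}

\begin{proof}
The inequality $a_u(v)\le e^{\eps v}Z_u(e^{-\eps})$ with $\eps=(2C/v)^{1/3}$ gives the upper bound.

For fixed $t<1$, Proposition \ref{growth} gives
$$
\eps^2\log\mathbb E_{u,e^{-\eps}}\,e^{t\eps|\pi|}\to C\bigl((1-t)^{-2}-1\bigr).
$$
Markov's inequality, with small $t$ of either sign, shows that $\eps^3|\pi|\to2C$ in probability. Now define $\eps$ by $2C\eps^{-3}=(1-\eta)v$. For large $v$, some $v'\in[(1-2\eta)v,v]$ satisfies
$$
a_u(v')\,e^{-\eps v'}\ge\frac{Z_u(e^{-\eps})}{2(v+1)}.
$$
Adding $v-v'$ to the entry $\pi(1,1)$ is injective, preserves strictness, and changes $k(\pi)$ by at most $2$. Hence $a_u(v)\ge\min(u^2,u^{-2})\,a_u(v')$. Letting $v\to\infty$ and then $\eta\to0$ gives the lower bound.

For $\eps=(2C/v)^{1/3}$ we conclude that $\mathbb P_{u,e^{-\eps}}(|\pi|=v)=e^{-o(\eps^{-2})}$. So the concentration estimate survives conditioning on $|\pi|=v$.
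\end{proof}

\section{The frozen boundary and the facet}\label{s3}

This section proves Theorem B. From Section \ref{s2} it needs only Lemma \ref{patch} and Corollary \ref{corF}.

\begin{proof}[Proof of Theorem B(a)]
By the symmetry and monotonicity of $G$ it is enough to treat $X,Y>0$. Put $z_1=e^{-X/2}$, $z_2=e^{-Y/2}$ and
$$
r=\frac{uz_1z_2}{(1-z_1)(1-z_2)}=\frac u{(e^{X/2}-1)(e^{Y/2}-1)}.
$$
Let $m_i(h)$ be the number of edges in direction $i$ along which $h$ decreases. Then
\begin{equation}\label{paths}
G(X,Y)=\lim_{L\to\infty}\frac4{L^2}\log\sum_hw(h)\,z_1^{m_1(h)}z_2^{m_2(h)}.
\end{equation}

Draw a dual edge across every decreasing edge. In each unit square, the top and left sides together are crossed as often as the bottom and right sides together. So the dual edges form paths that go down and to the right. Where four dual edges meet, we let the two paths cross. The saddles are then exactly the turns. A term of \eqref{paths} is thus a product over paths, with $z_1$ for each down step, $z_2$ for each right step and $\sqrt u$ for each turn.

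Suppose that $r\le1$. There are $2L$ possible starting edges, and each starts at most one path. The paths with a given start and $j$ straight segments have total weight at most $Kr^{j/2}\le K$, where $K$ does not depend on $j$ or $L$. Since $j\le2L+2$, the sum in \eqref{paths} is at most $(1+K(2L+2))^{2L}$. Hence $G(X,Y)=0$.

Suppose that $r>1$. Choose $T$ with $r'=u\sum_{i,j=1}^Tz_1^iz_2^j>1$. Call a \emph{piece} a sequence of $J$ pairs, each consisting of between $1$ and $T$ down steps followed by between $1$ and $T$ right steps. Give each pair the factor $u$ in addition to its step weights. The pieces have total weight $(r')^J$ and at most $(TJ)^2$ different displacements. So for large $J$ there is a displacement $(A,-B)$ whose pieces have total weight $\omega>1$.

Concatenating such pieces gives a bi-infinite path with two turns per pair. It lies in a chain of $A\times B$ rectangles, one for each piece. The translates of this chain by multiples of $(0,3B)$ are disjoint. Any choice of pieces in all of them therefore gives disjoint paths, and so a height function. For some $\sigma>0$ and all large $L$, at least $\sigma L^2$ of the rectangles lie inside $Q_L$. Fix the pieces in the $O(L)$ rectangles that meet its boundary. The sum in \eqref{paths} is then at least $\omega^{\sigma L^2}e^{-O(L)}$, and $G(X,Y)>0$.
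\end{proof}

For parts (b) and (c) we recall the six-vertex model on the $K\times M$ torus, with $K$ even. A configuration orients the edges so that two arrows enter each vertex. With $a=b=1$, a vertex whose two entering arrows are collinear has weight $c$, and every other vertex has weight $1$. All rows of vertical edges contain the same number $n$ of up arrows. Let $Z^{(n)}_{K,M}$ be the total weight of the configurations with a given $n$, and put
$$
f_K^{(n)}=\lim_{M\to\infty}\frac1{KM}\log Z^{(n)}_{K,M}.
$$
The following is Theorem 2 of \cite{DKKMT} for $a=b=1$, where $\Delta=1-c^2/2$.

\begin{theorem}\label{bethe}
Let $c>0$. Put $\alpha=2$ if $c\le2$ and $\alpha=1$ if $c>2$. There are constants $f\in\R$ and $\kappa,K_0>0$ such that, for $n\le K/2-K_0\log^2K$,
$$
f_K^{(n)}=f-(1+o(1))\,\kappa\left(1-\frac{2n}K\right)^\alpha+O\left(\frac1K\right),
$$
where $o(1)$ tends to $0$ as $n/K\to1/2$.
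\end{theorem}

We identify these torus quantities with the entropy $S$.

\begin{proposition}\label{torus}
Let $c=\sqrt u$. If $K\to\infty$ and $2n/K-1\to p\in(-1,1)$, then $f_K^{(n)}\to S(p,0)$.
\end{proposition}

\begin{proof}
Given a height function, orient each dual edge so that the larger height is on its right. This is the usual correspondence between height functions modulo constants and six-vertex configurations. It sends saddles to vertices of weight $c$. With $n$ up arrows in a row, the height gains $2n-K$ over one horizontal period. We take $M$ to be a multiple of $K$.

Since $S$ is concave and even in each variable, $S(p_1,p_2)\le S(p_1,0)$. So \eqref{legendre} gives
\begin{equation}\label{axis}
F(X,0)=\max_{|p|\le1}\bigl(4S(p,0)+Xp\bigr).
\end{equation}
By concave duality, $4S(p,0)=\inf_X(F(X,0)-Xp)$.

Cut the torus into $M/K$ squares. A configuration gives a height function on $Q_K$ for each square, with $\Sigma_1=(K+1)(2n-K)$, and these functions determine it. By \eqref{defF},
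$$
\limsup f_K^{(n)}\le\frac14\bigl(F(X,0)-Xp\bigr)\qquad\text{for every }X.
$$
Hence $\limsup f_K^{(n)}\le S(p,0)$.

Conversely, the height function $g(z)=[(2n/K-1)z_1]$ defines a configuration on the torus with $n$ up arrows in each row. For any $\delta>0$ and large $K$, it is $((p,0),\delta)$-flat on each square. Changing it in the interiors of the squares does not change $n$. Lemma \ref{patch}(b) now gives $\liminf f_K^{(n)}\ge S(p,0)$.
\end{proof}

\begin{proof}[Proof of Theorem B(b) and B(c)]
The function $S(\cdot,0)$ is even and concave, and so continuous at $0$. By Theorem \ref{bethe} and Proposition \ref{torus},
\begin{equation}\label{cusp}
S(p,0)=S(0,0)-(1+o(1))\,\kappa|p|^\alpha,\qquad p\to0,
\end{equation}
with $\alpha=2$ for $u\le4$ and $\alpha=1$ for $u>4$. The convexity and symmetry of $F$ give
\begin{equation}\label{sandwich}
F(0,0)\le\max\bigl(F(X,0),F(Y,0)\bigr)\le F(X,Y)\le\frac{F(2X,0)+F(2Y,0)}2.
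\end{equation}

Let $u\le4$. By \eqref{cusp} and concavity, $S(\cdot,0)$ has its only maximum at $0$. So the maximizers in \eqref{axis} tend to $0$ with $X$, and
$$
F(X,0)-F(0,0)\sim\frac{X^2}{16\kappa},\qquad X\to0.
$$
Together with \eqref{sandwich} and convexity, this proves (b).

Let $u>4$. By \eqref{cusp} and concavity, $S(p,0)\le S(0,0)-\kappa|p|$ for all $p$, with equality to first order at $p=0$. By \eqref{axis}, $F(X,0)=F(0,0)$ if and only if $|X|\le R$, where $R=4\kappa$. The set of minimizers of $F$ is convex and contains $(\pm R,0)$ and $(0,\pm R)$. By \eqref{sandwich} it lies in $[-R,R]^2$. This proves (c).
\end{proof}

The row $y=0$ of $h_\pi$ is the profile of the support of $\pi$. By \eqref{axis} and Proposition \ref{torus}, the limit shape of the support is thus the Legendre transform of the free energy of the F-model at fixed polarization. Its boundary contains a straight segment crossing the main diagonal exactly when $u>4$.

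\begin{thebibliography}{DKKMT}

\bibitem[A]{A} A.~F.~Andreev, \emph{Faceting phase transitions of crystals}, Sov. Phys. JETP 53 (1981), 1063--1069.

\bibitem[Be]{Be} H.~van Beijeren, \emph{Exactly solvable model for the roughening transition of a crystal surface}, Phys. Rev. Lett. 38 (1977), 993--996.

\bibitem[Bu]{Bu} A.~Bufetov, \emph{Limit shape for domain-wall six-vertex model}, arXiv:2609.20576.

\bibitem[BO]{BO} A.~Bufetov and E.~Obukhov, \emph{The limit shape of uniform alternating sign matrices}, arXiv:2612.02173.

\bibitem[CK]{CK} R.~Cerf and R.~Kenyon, \emph{The low-temperature expansion of the Wulff crystal in the 3D Ising model}, Comm. Math. Phys. 222 (2001), 147--179.

\bibitem[CKP]{CKP} H.~Cohn, R.~Kenyon and J.~Propp, \emph{A variational principle for domino tilings}, J. Amer. Math. Soc. 14 (2001), 297--346.

\bibitem[CSV]{CSV} S.~Corteel, C.~Savelief and M.~Vuleti\'c, \emph{Plane overpartitions and cylindric partitions}, J. Combin. Theory Ser. A 118 (2011), 1239--1269.

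\bibitem[DKKMT]{DKKMT} H.~Duminil-Copin, K.~K.~Kozlowski, D.~Krachun, I.~Manolescu and T.~Tikhonovskaia, \emph{On the six-vertex model's free energy}, Comm. Math. Phys. 395 (2022), 1383--1430; arXiv:2012.11675.

\bibitem[FW]{FW} O.~Foda and M.~Wheeler, \emph{BKP plane partitions}, J. High Energy Phys. (2007), no.~1, 075.

\bibitem[GGS]{GGS} S.~Govindarajan, A.~J.~Guttmann and V.~Subramanyan, \emph{On a square-ice analogue of plane partitions}, arXiv:1607.01890.

\bibitem[KOS]{KOS} R.~Kenyon, A.~Okounkov and S.~Sheffield, \emph{Dimers and amoebae}, Ann. of Math. 163 (2006), 1019--1056.

\bibitem[LT]{LT} P.~Lammers and M.~Tassy, \emph{Macroscopic behavior of Lipschitz random surfaces}, Probab. Math. Phys. 5 (2024).

\bibitem[L]{L} E.~H.~Lieb, \emph{Exact solution of the F model of an antiferroelectric}, Phys. Rev. Lett. 18 (1967), 1046--1048.

\bibitem[OR]{OR} A.~Okounkov and N.~Reshetikhin, \emph{Correlation function of Schur process with application to local geometry of a random 3-dimensional Young diagram}, J. Amer. Math. Soc. 16 (2003), 581--603.

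\bibitem[R]{R} N.~Reshetikhin, \emph{Lectures on the integrability of the 6-vertex model}, arXiv:1010.5031.

\bibitem[Sh]{Sh} S.~Sheffield, \emph{Random surfaces}, Ast\'erisque 304 (2005).

\bibitem[V1]{V1} M.~Vuleti\'c, \emph{Shifted Schur process and asymptotics of large random strict plane partitions}, Int. Math. Res. Not. (2007); arXiv:math-ph/0702068.

\bibitem[V2]{V2} M.~Vuleti\'c, \emph{A generalization of MacMahon's formula}, Trans. Amer. Math. Soc. 361 (2009), 2789--2804; arXiv:0707.0532.

\bibitem[Y]{Y} D.~Yeliussizov, \emph{Enumeration of plane partitions by descents}, J. Combin. Theory Ser. A 178 (2021), 105367.

\bibitem[ZJ]{ZJ} P.~Zinn-Justin, \emph{The influence of boundary conditions in the six-vertex model}, arXiv:cond-mat/0205192.

\end{thebibliography}

\end{document}
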